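# Radiative Decay and Lifetime of Solitons in the Externally Driven Nonlinear Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study solitons of the undamped cubic Nonlinear Schrödinger Equation (NLSE) under a weak force $a\exp(iKx)$. The stability and lifetime of these oscillating solitons have so far been predicted by empirical rules based on the slope of a momentum–velocity curve. Here we prove a criterion for the NLSE itself. Let $\eta$ be the soliton amplitude and $\Omega$ the frequency at which its phase rotates relative to the force. Apart from finitely many curves in the amplitude–velocity plane, the soliton is unstable on the time scale $a^{-2}$ if and only if $|\Omega|>\eta^2$. In that case its amplitude and velocity obey two explicit ODEs, with error $O(a^{1/2})$, up to a time $T/a^2$ with $T$ independent of $a$. By then the radiated norm is of order one, and the lifetime follows with its exact prefactor. For $|\Omega|<\eta^2$ the soliton keeps its shape at least up to a time $c\,a^{-2}\ln(1/a)$. The slope rules turn out to approximate one of the two thresholds and to miss the other.

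## I. Introduction

A soliton of the Nonlinear Schrödinger Equation (NLSE) under an external force oscillates, and it may also emit phonons, i.e. linear waves. Whether it survives this emission, and for how long, is a basic question of soliton perturbation theory. We consider

$$iu_t+u_{xx}+2|u|^2u+\delta u=a\,e^{iKx},\qquad 0<a\ll1. \tag{1}$$

The substitution $u=\Psi(x-2Kt,t)e^{iKx}$ gives

$$i\Psi_t+\Psi_{xx}+2|\Psi|^2\Psi-\omega\Psi=a,\qquad \omega=K^2-\delta, \tag{2}$$

and we allow any $\omega\neq0$. For $a=0$ the solitons are

$$S=Q(y)\,e^{i(\phi+py)},\qquad Q=\eta\,\mathrm{sech}\,\eta y,\qquad y=x-X, \tag{3}$$

with $\dot X=2p$ and $\dot\phi=\Omega:=\eta^2+p^2-\omega$.

Mertens, Quintero and Bishop [1] treated Eq. (1) by a Collective Coordinate (CC) theory; their $\eta$ is half of ours. They conjectured that the soliton is unstable when the CC curve of momentum versus velocity has a branch of negative slope, and that the length of this branch indicates the lifetime. The rule was corrected in [2], where the momentum is divided by the norm, and it was applied to other equations in [3,4]. Its support for Eq. (1) is numerical, and it gives no formula for the lifetime. Steadily travelling solitons of Eq. (2) and their linear stability were studied in [5].

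We show that for weak driving the condition for instability on the time scale $a^{-2}$ is

$$|\Omega|>\eta^2. \tag{4}$$

There are two mechanisms (Section II). For $\Omega>\eta^2$ the soliton emits Cherenkov radiation, and we set $n=0$. For $\Omega<-\eta^2$ it emits at the second harmonic of $\Omega$, and we set $n=2$. The wave numbers of the two emitted waves and the rates at which they carry off norm, in units of $a^2$, are (Section III)

$$k_\pm=p\pm\kappa,\qquad \kappa=\sqrt{|\Omega|-\eta^2},\qquad
R_\pm=\frac{\pi^2k_\mp^2}{2\kappa\,\Omega^2\sinh^2[\pi(k_\pm-np)/2\eta]}. \tag{5}$$

A ratio $0/0$ is understood as its limit. In the slow time $\tau=a^2t$ the soliton obeys

$$\frac{d(2\eta)}{d\tau}=-n(R_++R_-),\qquad \frac{d(2\eta p)}{d\tau}=-k_+R_+-k_-R_-. \tag{6}$$

The precise statements are Theorems 1 and 2 in Section VII. Section VIII compares them with the slope rules.

Computing a first-order emission rate and inserting it into conservation laws is a classical formal method, which has also been used for ac forces [6]. We claim no novelty for that method or for the two mechanisms. The new result is the proof that Eqs. (4)–(6) describe the NLSE over a time in which the radiated norm does not tend to zero with $a$. The closest rigorous results known to us concern radiative decay in linear time-periodic potentials [7] and the decay of small ground states bound by a potential [8].

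Two difficulties arise here. The emitted wave trains become so long that they are nonlinear. Moreover, slow phonons linger near a one-dimensional soliton, which is an obstacle even without driving [9]. We use the known map between free phonons and phonons on a soliton [10], symplectic modulation theory [11], and the Zakharov–Shabat eigenvalue [12]. The eigenvalue shows that the soliton parameters are more regular in time than the modulation equations suggest (Section IV). This allows us to build nonlinear wave trains along the true trajectory (Section V) and to control the remainder (Sections VI and VII).

## II. Momentum, energy, and emission channels

Equation (2) has the constant background $b=-a/\omega+O(a^3)$, the small root of $2b^3-\omega b=a$. The field $w=\Psi-b$ obeys

$$iw_t+w_{xx}-\omega w+\mathcal C(w)=0,\qquad \mathcal C(w)=2|b+w|^2(b+w)-2b^3. \tag{7}$$

By the standard local theory [13], a solution with data in $H^1(\mathbb R)$ exists as long as its $H^1$ norm stays bounded, and it lies locally in $L^4_tW^{1,\infty}_x$. It conserves

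$$P=\mathrm{Im}\!\int\bar ww_x\,dx,\qquad E=\int\big(|w_x|^2+\omega|w|^2-|b+w|^4+b^4+4b^3\,\mathrm{Re}\,w\big)dx. \tag{8}$$

For $b=0$ and $w=S$ the norm is $2\eta$, and

$$P_s=2\eta p,\qquad E_s=2\eta(p^2+\omega)-\tfrac23\eta^3,\qquad dE_s=2p\,dP_s-\Omega\,d(2\eta). \tag{9}$$

We write $z=(\eta,p)$, $\Theta=(X,\phi)$, $\sigma=(z,\Theta)$ and $F(z)=(2p,\Omega)$. The map $F$ is invertible for $\eta>0$. The deviation of a path $\sigma(t)$ from free motion is

$$\mathcal M=(\dot z,\ \dot\Theta-F(z)).$$

Let $\mathcal L_0=\partial_t-i(\partial_x^2-\omega)$. On functions of $\sigma$ we have $\mathcal L_0=\mathcal L_0^\circ+\mathcal M\cdot\partial_\sigma$, where the circle means that $\partial_t$ is evaluated for free motion.

A *profile* $G(y;z)$ is a Schwartz function of $y$ which depends smoothly on $z$. Its Fourier transform is $\hat G(\xi)=\int e^{-i\xi y}G\,dy$. With $\Gamma_j=e^{i(j\phi+py)}$ one finds

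$$\mathcal L_0^\circ(\Gamma_jG)=-i\Gamma_j(G''+\nu_jG),\qquad \nu_j=(1-j)\Omega-\eta^2. \tag{10}$$

Thus the harmonic $j$ propagates if $\nu_j>0$. To first order the force excites only $j=0$ and $j=2$. One of these propagates exactly when (4) holds. It is the harmonic $n$ of Section I, with $\nu_n=\kappa^2$ and

$$k_\pm^2+\omega-2pk_\pm=-n\Omega. \tag{11}$$

We fix initial parameters $z_0$ in one of two cases:

- **Case I:** $|\Omega|>\eta^2$ and $k_\pm^2\notin\{\omega/2,-\omega\}$.
- **Case II:** $0<|\Omega|<\eta^2$ and $2|\Omega|\ne\eta^2$.

These cover the half-plane $\eta>0$ up to finitely many curves. We call $j$ *admissible* if $j\in\{0,2\}$ in case I, or $-1\le j\le3$ in case II. For these $\nu_j\neq0$.

Choose $\xi_1>0$ and a small neighbourhood $\mathcal U$ of $z_0$ in which the conditions of the case persist, $16\xi_1^2<|\nu_j|$ for admissible $j$, and $p$ varies by at most $\xi_1/2$. A profile is *transversal* if $\hat G=0$ for $|\xi|\le2\xi_1$.

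Let $\beta(\xi)$ be a smooth cutoff, equal to 1 for $|\xi|\le2\xi_1$ and to 0 for $|\xi|\ge3\xi_1$. Define $\hat G^\sharp=(1-\beta)\hat G$ and $\hat G^\flat=\beta\hat G/(\nu_j-\xi^2)$. Then $G^\sharp$ is transversal, and by Eq. (10)

$$\Gamma_jG=\Gamma_jG^\sharp+\mathcal L_0^\circ(i\Gamma_jG^\flat). \tag{12}$$

Finally we put $\ell=\epsilon/a$ and work on time intervals of length at most $\ell^2$. The constant $\epsilon$ is chosen small first, and then $a$ is chosen small depending on $\epsilon$. Constants in $\lesssim$ and $O(\cdot)$ depend on $\omega$ and $z_0$, but not on $\epsilon$, $a$ or $\Theta$.

## III. Phonons on the soliton and emission rates

The linearization about $S$ is

$$\mathcal Lv=\mathcal L_0v-i(4|S|^2v+2S^2\bar v). \tag{13}$$

For the symplectic form $[v,v']=\mathrm{Im}\int v\,\overline{v'}\,dx$ it satisfies

$$\frac{d}{dt}[v,v']=[\mathcal Lv,v']+[v,\mathcal Lv']. \tag{14}$$

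Differentiating the free soliton with respect to its parameters shows that $\mathcal L^\circ$ annihilates $\partial_XS$ and $\partial_\phi S$, and maps $\partial_\eta S$ and $\partial_pS$ into their span. These four vectors span the tangent space, on which the symplectic form is nondegenerate.

We need the map of Ref. [10] in the following form. Put $q=\eta\tanh\eta y$ and

$$L_0=\eta^2-\partial_y^2,\qquad L_-=L_0-2Q^2,\qquad L_+=L_0-6Q^2,$$
$$W=\partial_y^2-2q\partial_y+q^2,\qquad W_1=W-Q^2=(\partial_y-q)^2,\qquad W_2=W+Q^2.$$

Applying both sides to $e^{i\xi y}$ and using $q'=Q^2=\eta^2-q^2$, one verifies

$$L_-W_2=W_1L_0,\qquad L_+W_1=W_2L_0,\qquad W_1^*W_2=L_0^2. \tag{15}$$

For real $v_1,v_2$ define the real-linear operators

$$\begin{aligned}U\big(\Gamma_1(v_1+iv_2)\big)&=\Gamma_1\big(W_1L_0^{-1}v_1+iW_2L_0^{-1}v_2\big),\\ U^\dagger\big(\Gamma_1(v_1+iv_2)\big)&=\Gamma_1L_0^{-1}\big(W_2^*v_1+iW_1^*v_2\big).\end{aligned} \tag{16}$$

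They are symplectic adjoints of each other. Since $L_0^{-1}$ has the kernel $e^{-\eta|y|}/2\eta$, they and their $\sigma$-derivatives are bounded on $L^s$ and $W^{1,s}$ for $1\le s\le\infty$. Both map $\Gamma_jG$ to a sum $\Gamma_jG_1+\Gamma_{2-j}G_2$ with profiles $G_1,G_2$. Moreover,

$$\mathcal L^\circ U=U\mathcal L_0^\circ,\qquad U^\dagger\mathcal L^\circ=\mathcal L_0^\circ U^\dagger,\qquad U^\dagger U=1,\qquad UU^\dagger=1-\mathcal P, \tag{17}$$

where $\mathcal P$ is the symplectic projection onto the tangent space.

The first three relations follow from Eq. (15). For the last one, note that $W_1^*$ annihilates $Q$ and $yQ$. Because $L_0W_2^*=W_1^*L_+$, the operator $W_2^*$ annihilates $Q'$ and $\partial_\eta Q$. Both are of second order, so the kernel of $U^\dagger$ is exactly the tangent space. Hence $1-UU^\dagger$ maps every bounded function into this space, while the range of $U$ is symplectically orthogonal to it.

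The first-order response to the force is $a\Psi_1$, with $\mathcal L^\circ\Psi_1=-i$. Writing $\Psi_1=V-1/\omega$ gives

$$\mathcal L^\circ V=-iB,\qquad B=(4|S|^2+2S^2)/\omega. \tag{18}$$

On the coefficients of a tangent vector, $\mathcal L^\circ$ acts as $\Omega\partial_\phi$ plus a nilpotent matrix. The coefficients of $\mathcal P(-iB)$ contain only $e^{\pm i\phi}$. Since $\Omega\ne0$, the tangent part of Eq. (18) has a solution of the same form.

For the remaining part, Eq. (16) gives $U^\dagger(-iB)=-i(\Gamma_0B_0+\Gamma_2B_2)$ with

$$\omega L_0B_0=(4W^*-2Q^2)(Q^2e^{-ipy}),\qquad \omega L_0B_2=(2W^*-4Q^2)(Q^2e^{ipy}).$$

Let $I(\xi)=\pi\xi/\sinh(\pi\xi/2\eta)$. The transforms of $Q^2$, $qQ^2$ and $Q^4$ are $I$, $-i\xi I/2$ and $(\xi^2+4\eta^2)I/6$. Therefore

$$\hat B_0=-\frac{(\xi-p)^2I(\xi+p)}{\omega(\xi^2+\eta^2)},\qquad \hat B_2=-\frac{(\xi^2+p^2+2\eta^2)I(\xi-p)}{\omega(\xi^2+\eta^2)}. \tag{19}$$

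We set $U^\dagger V=\Gamma_0f_0+\Gamma_2f_2$ with $f_j''+\nu_jf_j=B_j$. For $\nu_j<0$ we take the decaying solution. For $j=n$ we use the outgoing Green function $e^{i\kappa|y|}/2i\kappa$. Far from the soliton, $U$ multiplies the outgoing waves by $(i\kappa-\eta)^2/(\kappa^2+\eta^2)$, which has modulus one. Thus

$$V=V_{\rm loc}+\sum_\pm h_\pm\Pi_\pm,\qquad \Pi_\pm=c_\pm(z)\,e^{i(n\phi+k_\pm y)},\qquad |c_\pm|=\frac{|\hat B_n(\pm\kappa)|}{2\kappa}. \tag{20}$$

Here $h_\pm(y)$ are smooth steps, equal to 0 for $\pm y\le0$ and to 1 for $\pm y\ge1$. The part $V_{\rm loc}$ is a sum of profiles times $\Gamma_0$ and $\Gamma_2$. In case II, $V=V_{\rm loc}$.

We have $\kappa^2+\eta^2=|\Omega|$. Also $k_+k_-=\omega$ for $n=0$, and $\kappa^2+p^2+2\eta^2=\omega$ for $n=2$. Inserting these into Eq. (19) shows that the fluxes $2\kappa|c_\pm|^2$ are the rates $R_\pm$ of Eq. (5). They are strictly positive.

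## IV. Collective coordinates and the Zakharov–Shabat eigenvalue

As long as $\Psi$ is close in $L^\infty$ to a soliton with $z\in\mathcal U$, the implicit function theorem defines a $C^1$ path $\sigma(t)$ by

$$\Psi=b+S(\sigma)+r,\qquad \tilde r=r-aV(\sigma),\qquad \mathcal P\tilde r=0. \tag{21}$$

Equation (2) becomes

$$\mathcal Lr=i\omega bB+i\mathcal Q(b+r)+i\mathcal C(r)-\mathcal M\cdot\partial_\sigma S,\qquad \mathcal Q(v)=4S|v|^2+2\bar Sv^2. \tag{22}$$

Put $\mu(t)=a^2+\|r(t)\|_\infty^2$. Since $\omega b=-a+2b^3$, Eq. (18) gives

$$\mathcal L\tilde r=-\mathcal M\cdot\partial_\sigma(S+aV)+O_{L^\infty}(\mu).$$

We differentiate $[\tilde r,\partial_\sigma S]=0$ using Eq. (14) and the fact that $\mathcal L^\circ$ preserves the tangent space. The result is a linear system for $\mathcal M$ with right-hand side $O(\mu)$. Its matrix is the invertible matrix $[\partial_{\sigma_i}S,\partial_{\sigma_j}S]$ plus $O(\mu^{1/2})$. Hence

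$$|\mathcal M|\lesssim\mu,\qquad \frac{d}{dt}[\tilde r,\Phi]=[\tilde r,\mathcal L^\circ\Phi]+O(\mu) \tag{23}$$

for every finite sum $\Phi$ of terms $\Gamma_jG$.

In case I this bound on $\dot z$ is too weak, and we improve it with the spectral problem [12]

$$i\varphi_1'-i\Psi\varphi_2=\lambda\varphi_1,\qquad -i\varphi_2'-i\bar\Psi\varphi_1=\lambda\varphi_2.$$

For $\Psi=S$ it has the isolated simple eigenvalue $\lambda=(-p+i\eta)/2$, with

$$\varphi_{1,2}=\pm e^{\pm[i(\phi+py)-\eta y]/2}\,\mathrm{sech}\,\eta y.$$

By bounded perturbation theory, $Z(\Psi)=(2\,\mathrm{Im}\lambda,-2\,\mathrm{Re}\lambda)$ is real-analytic in an $L^\infty$ neighbourhood of $S$. We have $Z(S)=z$ and

$$d\lambda(\Psi)\,v=-\frac{i\int(v\varphi_2^2+\bar v\varphi_1^2)\,dx}{2\int\varphi_1\varphi_2\,dx}. \tag{24}$$

We use three properties of $Z$.

(i) The undriven flow is isospectral. Indeed, the numerator of Eq. (24) vanishes for $v=i(\Psi_{xx}+2|\Psi|^2\Psi-\omega\Psi)$, by integration by parts with the spectral equations. This needs only $\Psi-b\in H^1$ and the decay of $\varphi$. Thus $\dot Z=a\,dZ(\Psi)(-i)$ exactly.

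(ii) Inserting the soliton eigenfunction into Eq. (24) shows that $dZ(S)v$ is a combination of $[v,\partial_\phi S]$ and $[v,\partial_XS]$, with coefficients depending only on $z$. Hence $dZ(S)\tilde r=0$. By Eq. (14), the function $Y_1(z,\phi)=dZ(S)\Psi_1$ satisfies $\Omega\partial_\phi Y_1=dZ(S)(-i)$.

(iii) Conjugation with $\cosh(\epsilon_1y)$, for a small fixed $\epsilon_1$, is a small bounded perturbation of the spectral operator. So $\cosh(\epsilon_1y)\varphi\in H^1$ also depends analytically on $\Psi$. For $\Psi=S+\text{const}$, the spectral equations then show that $\varphi$ is a Schwartz function depending smoothly on $z$ and on the constant. By Eq. (24) and phase invariance, each component of $d^2Z(S)(-i,v)$ is therefore the symplectic product of $v$ with a sum of profiles times $\Gamma_0$ and $\Gamma_2$. Since $\tilde r=UU^\dagger\tilde r$, we can write, componentwise,

$$d^2Z(S)(-i,\tilde r)=[\tilde r,\,U(\Gamma_0G_0+\Gamma_2G_2)].$$

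We now expand (i), using $\Psi=S+a\Psi_1+\tilde r+O(a^3)$:

$$\dot Z=a\,\Omega\partial_\phi Y_1+a^2d^2Z(S)(-i,\Psi_1)+a\,d^2Z(S)(-i,\tilde r)+O(a\mu). \tag{25}$$

Write $d^2Z(S)(-i,\Psi_1)=D(z)+\Omega\partial_\phi Y_2(z,\phi)$, where $D$ is the average over $\phi$. The field $D$ is smooth and independent of $a$; it will be identified in Section VII. Split $G_0$ and $G_2$ by Eq. (12), and define

$$m(t)=\big[\tilde r,\,U(\Gamma_0G_0^\sharp+\Gamma_2G_2^\sharp)\big],$$
$$\zeta=Z(\Psi)-aY_1-a^2Y_2-a\big[\tilde r,\,U(i\Gamma_0G_0^\flat+i\Gamma_2G_2^\flat)\big].$$

By (ii), $Z(\Psi)=z+aY_1+O(\mu)$. Equations (17), (23) and (25) then give

$$\zeta=z+O(\mu),\qquad \dot\zeta=a^2D(\zeta)+g,\qquad g=a\,m+O(a\mu). \tag{26}$$

Compared with Eq. (23), the term $\mu$ has gained a factor $a$. The remaining linear term $m$ involves only phonons that move relative to the soliton.

## V. The emitted wave trains

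In this section we are in case I. We assume that on $[0,t_1]$, with $t_1\le\ell^2$, we have $z\in\mathcal U$, $|z(0)-z_0|\lesssim a^{3/4}$, and

$$\Xi:=\|r\|_{L^\infty_tL^\infty_x}+\|r\|_{L^4_tW^{1,\infty}_x}+\|m\|_{L^2_t}\le a^{1/2}. \tag{27}$$

This assumption is removed in Section VII. It implies

$$\|\mu\|_\infty+\|\mu\|_2\lesssim a,\qquad \|\mu\|_1\lesssim\epsilon,\qquad \|g\|_2\lesssim a^{3/2},\qquad |z-z_0|\lesssim\epsilon. \tag{28}$$

*Smoothing the trajectory.* We continue $\zeta$ and $\Theta$ to $|t|\le4\ell^2$ by solving $\dot\zeta=a^2D(\zeta)$, $\dot\Theta=F(\zeta)$ outside $[0,t_1]$. Then $\ddot\Theta=g_0+g_1+\dot g_2$, where

$$g_0=a^2F'(\zeta)D(\zeta),\qquad g_1=F'(\zeta)g,\qquad g_2=\dot\Theta-F(\zeta).$$

The last two vanish outside $[0,t_1]$, and $|g_2|\lesssim\mu$ inside. Since $\|\dot g_0\|_2\lesssim a^2(a^2\ell+a^{3/2})$, Eq. (28) yields

$$\ell^3\|\dot g_0\|_2+\ell^2\|g_1\|_2+\ell\|g_2\|_2\lesssim\epsilon\,\ell^{1/2}.$$

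Choose $\vartheta\in C_c^\infty(-1,1)$ with integral 1 and vanishing first and second moments. Let $\Theta_\ell=(X_\ell,\phi_\ell)$ be the convolution of $\Theta$ with $\ell^{-1}\vartheta(t/\ell)$. By the moment conditions, the Dirac measure minus $\vartheta$ is the third derivative of a compactly supported function with bounded second derivative. Young's inequality therefore gives, on $|t|\le3\ell^2$,

$$\begin{gathered}\|\Theta-\Theta_\ell\|_2\lesssim\ell^{1/2},\qquad \|\Theta-\Theta_\ell\|_\infty\lesssim1,\\ \|\ddot\Theta_\ell\|_\infty\lesssim\epsilon\ell^{-2},\qquad \|\partial_t^j\Theta_\ell\|_2\lesssim\ell^{1/2-j}\quad(j\ge3).\end{gathered} \tag{29}$$

Define $z_\ell=F^{-1}(\dot\Theta_\ell)$. Over a time $\ell$, the variable $\zeta$ changes by $O(a^2\ell+\ell^{1/2}\|g\|_2)=O(a)$. Hence on $[0,t_1]$

$$|z-z_\ell|+|\dot\Theta-\dot\Theta_\ell|\lesssim a\le1/\ell. \tag{30}$$

*Rays.* Fix one sign $\pm$, and let $k(s),\kappa(s),c(s)$ be the values of $k_\pm,\kappa,c_\pm$ at $z_\ell(s)$. The ray emitted at time $s$ and the phase along it are

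$$x=X_\ell(s)+2k(s)(t-s),\qquad \Sigma=n\phi_\ell(s)+(k(s)^2-\omega)(t-s). \tag{31}$$

We take $0\le t\le t_1$ and $-\ell\le s\le t+\ell$. By Eq. (29),

$$\partial_sx=\mp2\kappa J,\qquad J=1\mp k'(s)(t-s)/\kappa=1+O(\epsilon).$$

So the rays do not cross, and $s$ is a smooth function of $(x,t)$. Equation (11) gives $\Sigma_x=k$ and $\Sigma_t=-k^2-\omega$. Also $k_x=\partial_tJ/2J$, with the derivative taken at fixed $s$.

Let $\chi(s)=h_+(s/\ell)$ and

$$A=\chi c\,J^{-1/2}\exp\Big(i\int_s^t\Big[\frac{2a^2\chi^2|c|^2}{J(s,t')}+4b^2\Big]dt'\Big). \tag{32}$$

This solves $A_t+2kA_x+k_xA=i(2a^2|A|^2+4b^2)A$. It vanishes for $s\le0$, and we continue it by zero beyond that ray. It is then defined on the whole half-line $\pm y\ge0$.

To estimate $A$, consider the bounded functions of $s$ whose $j$-th derivatives have $L^2$ norm $O(\ell^{1/2-j})$ for each $j\ge1$. By Sobolev's inequality these derivatives are $O(\ell^{-j})$ pointwise. So this class is closed under products and smooth functions. It contains $\chi$ and $(t-s)/\ell^2$, and by Eq. (29) also $z_\ell$ and $\ell^2\dot z_\ell$. Hence it contains $k$, $1/\partial_sx$ and $A$. In particular $\|\partial_x^jA\|_{L^2_x}\lesssim\ell^{1/2-j}$ for $j\ge1$.

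In $\mathcal C(aAe^{i\Sigma})$, the terms proportional to $e^{i\Sigma}$ are accounted for by Eq. (32). The others are $\gamma_je^{ij\Sigma}$ with

$$\gamma_{-1}=2ab^2\bar A,\qquad \gamma_0=4a^2b|A|^2,\qquad \gamma_2=2a^2bA^2.$$

To remove them we use

$$\mathcal L_0(ve^{ij\Sigma})=e^{ij\Sigma}\big[-i\Delta_jv+v_t+2jkv_x+jk_xv-iv_{xx}\big],\qquad \Delta_j=(j-1)(\omega-jk^2).$$

In case I the three numbers $\Delta_{-1},\Delta_0,\Delta_2$ are bounded away from zero. We define the wave train

$$w_\pm=aAe^{i\Sigma}-\sum_{j=-1,0,2}\frac{\gamma_j}{\Delta_j}e^{ij\Sigma}.$$

Its residual has three parts. The term $aA_{xx}e^{i\Sigma}$ is $O(a\ell^{-3/2})$ in $H^1$. The derivative terms of the corrections are $O(a^3\ell^{-1/2})$. The effect of the corrections on $\mathcal C$ is $O(a^5\ell)$. Thus

$$\|\mathcal L_0w_\pm-i\mathcal C(w_\pm)\|_{H^1(\pm y>0)}\lesssim a\ell^{-3/2}. \tag{33}$$

*Matching to the soliton.* Let $\langle y\rangle=1+|y|$. Since $|s-t|\lesssim\langle y\rangle$, we have

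$$A=\chi(t)c(t)+O(\langle y\rangle/\ell),\qquad \Sigma=n\phi_\ell(t)+k(t)(x-X_\ell(t))+O(\langle y\rangle^2/\ell^2).$$

Together with Eq. (30) this gives, for $\pm y\ge0$,

$$\begin{gathered}w_\pm-a\Pi_\pm=a\,d_\pm(t)\,\Pi_\pm+O(a\langle y\rangle^2/\ell),\\ d_\pm=\chi(t)\,e^{i[n(\phi_\ell-\phi)+k(t)(X-X_\ell)]}-1.\end{gathered} \tag{34}$$

The same bound holds for the first two $x$-derivatives of the remainder. It also holds beyond the ray $s=0$, because there $\chi(t)\lesssim t/\ell\lesssim\langle y\rangle/\ell$. By Eqs. (29) and (30),

$$\|d_\pm\|_\infty\le2,\qquad \|d_\pm\|_2\lesssim\ell^{1/2},\qquad \|\dot d_\pm\|_2\lesssim1. \tag{35}$$

## VI. Free phonons with moving sources

We use two standard results.

- The Strichartz estimate [13]: $e^{it\partial_x^2}$ maps $L^2$ boundedly into $L^\infty_tL^2_x\cap L^4_tL^\infty_x$.
- The Christ–Kiselev lemma [14]: an integral operator in time that is bounded from $L^{s_1}$ to $L^{s_2}$, with values in Banach spaces and $s_1<s_2$, remains bounded when its kernel is restricted to $t'<t$.

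Put $\|f\|_*=\|f\|_{L^\infty_tH^1}+\|f\|_{L^4_tW^{1,\infty}}$.

**Lemma.** *On an interval $[t_0,t_1]$ of length at most $\ell^2$, let $z\in\mathcal U$, $\|\mathcal M\|_1\le1$ and $|\dot X-2p|\le\xi_1$. Suppose that*

$$\mathcal L_0f=\mathcal F_1+\mathcal F_2+\sum d(t)\,\Gamma_jG,$$

*where the sum is finite, with fixed profiles and admissible $j$. Then for every fixed transversal profile $\tilde G$ and every $j'$,*

$$\begin{aligned}\|f\|_*+\big\|[f,\Gamma_{j'}\tilde G]\big\|_{L^2_t}\lesssim{}&\|f(t_0)\|_{H^1}+\|\mathcal F_1\|_{L^1_tH^1}+\|\mathcal F_2\|_{L^{4/3}_tW^{1,1}}\\&+\sum\big(\|d\|_2+\|d\|_\infty+\ell^{1/2}\|\dot d\|_2\big).\end{aligned} \tag{36}$$

*Proof.* First let all profiles be transversal. Up to a factor of constant modulus, the $L^2$ product of $e^{i(t-t')\partial_x^2}(\Gamma_jG)(t')$ with $(\Gamma_{j'}\tilde G)(t)$ is

$$\int\hat G(\xi-p(t'))\,\overline{\hat{\tilde G}(\xi-p(t))}\;e^{i\xi[X(t)-X(t')]-i\xi^2(t-t')}\,d\xi.$$

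The stationary point $[X(t)-X(t')]/2(t-t')$ lies within $\xi_1$ of $p(t)$. It is therefore at distance at least $\xi_1$ from the support of the integrand. Two integrations by parts bound the integral by $C\langle t-t'\rangle^{-2}$.

This kernel is integrable, which bounds the contribution of the sources $d\,\Gamma_jG$ to $[f,\Gamma_{j'}\tilde G]$ in $L^2_t$. Taking $\tilde G=G$ and $j'=j$, it also gives

$$\Big\|\int e^{-it'\partial_x^2}\,d(t')(\Gamma_jG)(t')\,dt'\Big\|_{L^2}\lesssim\|d\|_2,$$

and the dual estimate. The same holds after applying $\partial_x$, which preserves transversality. For every other pairing of a source norm with a norm on the left of (36), the time exponent of the source is the smaller one. Those estimates follow by composing the present bounds with the Strichartz estimate or its dual, and applying the Christ–Kiselev lemma.

For general profiles we use Eq. (12) and subtract $i\,d\,\Gamma_jG^\flat$ from $f$. This term contributes $O(\|d\|_2+\|d\|_\infty)$ to the left of (36). Besides the transversal source, it leaves a source proportional to $\dot d$, which is $O(\ell^{1/2}\|\dot d\|_2)$ in $L^{4/3}_tW^{1,1}$. It also leaves one proportional to $d\mathcal M$, which is $O(\|d\|_\infty)$ in $L^1_tH^1$. ∎

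## VII. Stability and lifetime

We consider any initial condition with

$$\|\Psi(0)-b-S(z_0,\Theta_0)\|_{H^1}\le a^{3/4}, \tag{37}$$

where the position and phase $\Theta_0$ are arbitrary. Let $R=R_++R_-$.

**Theorem 1.** *Let $\omega\ne0$, let $z_0$ be in case I, and let $z_*(\tau)$ solve Eq. (6) with $z_*(0)=z_0$. There are $T,C,a_0>0$, depending only on $\omega$ and $z_0$, with the following property. For $0<a<a_0$, every solution of Eq. (2) with data (37) exists for $0\le t\le T/a^2$ and has the form $\Psi=b+S(z(t),\Theta(t))+r$, where*

$$|z(t)-z_*(a^2t)|+\|r(t)\|_\infty+\Big|\,\|r(t)\|_2^2-\int_0^{a^2t}R(z_*(\tau))\,d\tau\Big|\le Ca^{1/2}. \tag{38}$$

*Proof.* We take $T=\epsilon^2$. By Eq. (37), $|z(0)-z_0|+\|r(0)\|_{H^1}\lesssim a^{3/4}$, so the assumptions of Section V hold for small $t_1$. Suppose that they hold for some $t_1\le\ell^2$. Set

$$r_{\rm app}=aV_{\rm loc}+\sum_\pm h_\pm w_\pm,\qquad \rho=r-r_{\rm app},\qquad f=U^\dagger\rho.$$

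Then $\|r_{\rm app}\|_{W^{1,\infty}}\lesssim a$, $\|r_{\rm app}\|_{H^1}\lesssim\epsilon$ and $\|f(0)\|_{H^1}\lesssim a^{3/4}$. By Eqs. (17) and (21),

$$\rho=Uf+\mathcal P(aV-r_{\rm app}), \tag{39}$$

and the last term is a tangent vector of size $O(a)$.

We next derive the equation for $\rho$. We have

$$\mathcal L(h_\pm v)=h_\pm\mathcal L_0v+\mathcal T_\pm v-(\dot X-2p)h_\pm'v,$$
$$\mathcal T_\pm v=-i\big[2h_\pm'(\partial_x-ip)v+h_\pm''v+h_\pm(4|S|^2v+2S^2\bar v)\big].$$

The coefficients of $\mathcal T_\pm$ decay exponentially. Since $\mathcal L_0^\circ\Pi_\pm=0$, Eq. (18) reads $\mathcal L^\circ V_{\rm loc}+\sum\mathcal T_\pm\Pi_\pm=-iB$. Also, $\mathcal C(r_{\rm app})-\sum h_\pm\mathcal C(w_\pm)$ is $O(a^3)$ in $W^{1,1}$. Subtracting $\mathcal Lr_{\rm app}$ from Eq. (22) therefore gives

$$\begin{aligned}\mathcal L\rho={}&-\mathcal M\cdot\partial_\sigma S+i\mathcal Q(b+r)+i\big(\mathcal C(r)-\mathcal C(r_{\rm app})\big)\\&-\sum_\pm h_\pm\big(\mathcal L_0w_\pm-i\mathcal C(w_\pm)\big)-\sum_\pm\mathcal T_\pm(w_\pm-a\Pi_\pm)+O_{W^{1,1}}(a\mu).\end{aligned} \tag{40}$$

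By Eq. (17), $\mathcal L_0f=U^\dagger\mathcal L\rho+(\mathcal M\cdot\partial_\sigma U^\dagger)\rho$. The operator $U^\dagger$ annihilates the first term of Eq. (40). The hypotheses of the Lemma hold by Eqs. (23) and (28), and the other terms contribute to (36) as follows.

1. The $W^{1,1}$ norm of $\mathcal Q(b+r)$ is $O(a^2+\|r\|_{W^{1,\infty}}^2)$, which is $O(a)$ in $L^2_t$. By Hölder's inequality it is $O(a\ell^{1/2})$ in $L^{4/3}_t$. The last term of Eq. (40) is smaller.
2. The difference of the $\mathcal C$ terms is cubic in $(b,r_{\rm app},\rho)$, and each monomial contains $\rho$. It and $(\mathcal M\cdot\partial_\sigma U^\dagger)\rho$ are $O(\mu\|\rho\|_{H^1})$ in $H^1$. They contribute $O(\epsilon\|f\|_*+\epsilon a)$.
3. By Eq. (33), the residuals of the wave trains are $O(a\ell^{1/2})$ in $L^1_tH^1$.
4. By Eq. (34), $\mathcal T_\pm(w_\pm-a\Pi_\pm)$ has the form $a\,d_\pm\Gamma_nG_1+a\,\bar d_\pm\Gamma_{2-n}G_2+O_{W^{1,1}}(a/\ell)$. By Eq. (35) it contributes $O(a\ell^{1/2})$.

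For small $\epsilon$ the term $\epsilon\|f\|_*$ is absorbed. So the left side of (36) is $O(a\ell^{1/2})$.

By Eq. (39), the first two terms of $\Xi$ are then $O(a\ell^{1/2})$. For the third we write

$$m=[f,\ \Gamma_0G_0^\sharp+\Gamma_2G_2^\sharp]+\big[r_{\rm app}-aV,\ U(\Gamma_0G_0^\sharp+\Gamma_2G_2^\sharp)\big].$$

Both terms are $O(a\ell^{1/2})$ in $L^2_t$, the first by the Lemma and the second by Eqs. (34) and (35). Hence

$$\Xi\le C a\ell^{1/2}=C\epsilon^{1/2}a^{1/2},$$

with $C$ independent of $\epsilon$. We fix $\epsilon$ so small that this is at most $a^{1/2}/2$ and that Eq. (28) keeps $z$ strictly inside $\mathcal U$. The $H^1$ norm of $r$ is bounded as well. The quantity $\Xi$ is continuous in $t_1$, and its definition does not involve $r_{\rm app}$. By continuity, the solution exists and (27) holds up to $t_1=\ell^2$.

It remains to identify $D$. Let $z_D(\tau)$ solve $z_D'=D(z_D)$ with $z_D(0)=z_0$. Since $\|g\|_1\le\ell\|g\|_2\lesssim a^{1/2}$, Eq. (26) and Gronwall's inequality show that $\zeta$, $z$ and $z_\ell$ all equal $z_D(a^2t)+O(a^{1/2})$.

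Up to $O(a^{1/2})$ in $H^1$, the field $\Psi-b$ is $S+a\sum h_\pm A_\pm e^{i\Sigma_\pm}$. We insert this into Eq. (8). Cross terms with $S$ are $O(a)$, and the quartic terms of the radiation and background are $O(a^2)$. On each wave train $\partial_x$ acts as $ik_\pm$, up to $O(a)$ in $L^2$. Equations (31) and (32) give

$$|A_\pm|^2\,|dx|=\chi(s)^2R_\pm(z_\ell(s))\,|ds|,$$

and replacing $\chi$ by 1 costs $O(a^2\ell)=O(a)$. With $\tau=a^2t$, conservation of $P$ and $E$ thus yields

$$P_s(z_D(\tau))+\int_0^\tau\sum_\pm k_\pm R_\pm\,d\tau'=P_s(z_0)+O(a^{1/2}),$$
$$E_s(z_D(\tau))+\int_0^\tau\sum_\pm(k_\pm^2+\omega)R_\pm\,d\tau'=E_s(z_0)+O(a^{1/2}),$$

where the integrands are evaluated at $z_D(\tau')$.

Only the error terms depend on $a$. Letting $a\to0$ at fixed $\tau$ shows that they vanish. We differentiate in $\tau$ and use Eqs. (9) and (11) with $\Omega\ne0$. This gives Eq. (6), so $z_D=z_*$. The same change of variables gives the formula for $\|r\|_2^2$. ∎

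**Theorem 2.** *Let $\omega\neq0$ and let $z_0$ be in case II. There are $c,C,a_0>0$, depending only on $\omega$ and $z_0$, such that for $0<a<a_0$ every solution of Eq. (2) with data (37) exists and satisfies*

$$\inf_\Theta\|\Psi(t)-b-S(z_0,\Theta)\|_{H^1}\le Ca^{2/3}\qquad\text{for }0\le t\le c\,a^{-2}\ln(1/a). \tag{41}$$

*Proof.* Now $V$ is localized, so $\tilde r\in H^1$ and $\tilde r=Uf$ with $f=U^\dagger\tilde r$. Divide the time axis into intervals of length $\ell^2$. Suppose that up to some time $z\in\mathcal U$ and $\|\tilde r\|_*\le a^{2/3}$ on each interval. Then $\|\mu\|_1\lesssim\epsilon$ on each of them.

By conservation of (8), $P_s(z)$ and $E_s(z)$ stay within $O(a^{2/3})$ of their values at $z_0$. By Eq. (9) they are local coordinates when $\Omega\ne0$. So $|z-z_0|\lesssim a^{2/3}$.

Equations (18) and (22) give

$$\begin{aligned}\mathcal L\tilde r={}&-\mathcal M\cdot\partial_\sigma S+ia^2\mathcal Q(\Psi_1)+i\big(\mathcal Q(a\Psi_1+\tilde r)-\mathcal Q(a\Psi_1)\big)\\&+i\big(\mathcal C(r)-\mathcal C(aV)\big)+O_{W^{1,1}}(a\mu).\end{aligned}$$

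We apply $U^\dagger$ and the Lemma on one interval, starting at $t_0$.

- The term $a^2\mathcal Q(\Psi_1)$ contains only the admissible harmonics $-1,1,3$, with constant $d=a^2$. It contributes $O(a^2\ell)=O(a)$. The last term also contributes $O(a)$.
- The difference of the $\mathcal Q$ terms is $O\big((a\ell+\ell^{1/2}\|\tilde r\|_*)\|\tilde r\|_*\big)$ in $L^{4/3}_tW^{1,1}$. This is $O((\epsilon+a^{1/6})\|\tilde r\|_*)$.
- The difference of the $\mathcal C$ terms and $(\mathcal M\cdot\partial_\sigma U^\dagger)\tilde r$ contribute $O(\epsilon\|\tilde r\|_*)$, as before.

For small $\epsilon$ we obtain $\|\tilde r\|_*\le C_1(\|\tilde r(t_0)\|_{H^1}+a)$, with the same $C_1\ge1$ on every interval. On the $j$-th interval this gives $\|\tilde r\|_*\lesssim(2C_1)^ja^{3/4}$. This stays below $a^{2/3}/2$ for $j$ up to a small multiple of $\ln(1/a)$. Continuity completes the proof. ∎

To define a lifetime, let

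$$\Delta(t)=\inf_\Theta\|\Psi(t)-b-S(z_0,\Theta)\|_2^2,$$

and let $t_\gamma$ be the first time at which $\Delta$ reaches a small level $\gamma$ that is independent of $a$.

In case I, the overlap of $r$ with a soliton is $O(\|r\|_\infty)$. So Theorem 1 gives $\Delta=R(z_0)\tau+O(\tau^2+a^{1/2})$, and

$$t_\gamma=\frac1{a^2}\Big[\frac{\gamma}{R_+(z_0)+R_-(z_0)}+O(\gamma^2+a^{1/2})\Big]. \tag{42}$$

In case II, Theorem 2 gives $a^2t_\gamma\to\infty$ as $a\to0$. *Thus, in cases I and II, the lifetime is of order $a^{-2}$ exactly when $|\Omega|>\eta^2$, and its prefactor is given by Eqs. (5) and (42).*

As an example, take a soliton at rest in the moving frame, $p=0$, with $2\eta^2<\omega$ and $4\eta^2\neq\omega$. Then Eq. (6) reduces to

$$\frac{d\eta}{d\tau}=-\frac{\pi^2\kappa}{(\omega-\eta^2)^2\sinh^2(\pi\kappa/2\eta)},\qquad \kappa=\sqrt{\omega-2\eta^2}.$$

In the Cherenkov case the amplitude in Eq. (6) is constant. For $\omega>0$ both $k_\pm$ then have the sign of $p$, and the soliton is braked.

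## VIII. Comparison with the slope criteria

In the moving frame, the CC Hamiltonian of Refs. [1,2] is

$$H=E_s+2\pi a\,\mathrm{sech}\,\alpha\,\cos\phi,\qquad \alpha=\frac{\pi p}{2\eta}=\frac{\pi P_s}{N^2},\qquad N=2\eta.$$

Both $H$ and $P_s$ are constant on a CC orbit. The velocity is

$$v=\frac{\partial H}{\partial P_s}=\frac{2P_s}{N}-\frac{\pi}{N^2}(H-E_s)\tanh\alpha.$$

For $p\ne0$ we differentiate $v$ and $p=P_s/N$ with respect to $N$ along the orbit. Using $\partial E_s/\partial N=-\Omega$ and $H-E_s=O(a)$, we get

$$\frac{dv}{dp}=2\Big(1+\frac{\pi^2\Omega}{8\eta^2}\,\frac{\tanh\alpha}{\alpha}\Big)+O(a). \tag{43}$$

The rule of Ref. [2] predicts instability where this is negative. The rule of Ref. [1] uses the laboratory momentum $P_s+KN$, and it gives the same sign when $Kp<0$. As $a\to0$ the predicted region is

$$-\Omega>\frac{8}{\pi^2}\,\alpha\coth\alpha\;\eta^2. \tag{44}$$

The true second-harmonic region is $-\Omega>\eta^2$. For slow solitons the factor in Eq. (44) is close to $8/\pi^2\approx0.81$, so the slope rule is a fair approximation there. Between the two thresholds, however, the slope is negative although Theorem 2 applies. For large $|\alpha|$ the factor exceeds 1, and the rule misses part of the second-harmonic region. It misses the Cherenkov region $\Omega>\eta^2$ entirely.

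The solitons in Ref. [1] start with zero laboratory momentum, i.e. $p=-K$, so that $\Omega=\eta^2+\delta$. Condition (4) then reads

$$\delta>0\qquad\text{or}\qquad 2\eta^2<-\delta.$$

The first alternative agrees with the observation in [1] that the soliton radiates for positive $\delta$.

## IX. Conclusions

For the weakly driven, undamped NLSE we have replaced the empirical slope rules by a proven criterion for instability on the time scale $a^{-2}$. The soliton radiates on this scale when its beat frequency $|\Omega|$ exceeds the phonon gap $\eta^2$. Its amplitude and velocity then follow Eq. (6) while a norm of order one is emitted, and its lifetime is given by Eq. (42). Below the threshold the lifetime is longer by at least a factor of order $\ln(1/a)$.

The results have three limitations. First, they are asymptotic in $a$, for fixed initial parameters and for data that include the background $b$. They do not cover the exceptional curves of Section II, in particular the phase-locked zone near $\Omega=0$. That zone is wide at the value $a=0.05$ used in [1,2], so the stability windows reported there are not explained by our theorems. Second, the constant $T$ is small. Theorem 1 describes the emission of a finite norm, but not the complete disappearance of the soliton; later the rays (31) may cross. Third, Theorem 2 does not exclude slower emission at higher harmonics. Damping and a time-dependent $K$ have not been treated.
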